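\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4}
\usepackage{amsmath}
\usepackage{amssymb}

\title[Extended Formulations of Square-Root Size]{Extended Formulations of Square-Root Size for Matroid Polytopes and Almost All 0/1-Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cube}[1]{\{0,1\}^{#1}}
\newcommand{\setdef}[2]{\{{#1}\,:\,{#2}\}}
\newcommand{\scalprod}[2]{\langle{#1},{#2}\rangle}
\DeclareMathOperator{\xc}{xc}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\base}{B}
\DeclareMathOperator{\poly}{P}
\DeclareMathOperator{\flows}{F}
\DeclareMathOperator{\dig}{D}
\DeclareMathOperator{\ext}{E}
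\DeclareMathOperator{\rel}{Q}
\DeclareMathOperator{\nb}{N}
\DeclareMathOperator{\bigo}{O}

\begin{document}

\begin{abstract}
We construct extended formulations with $\bigo(n2^{n/2})$ inequalities for the base polytopes of all submodular functions on $n$ elements, and hence for all matroid polytopes. This matches, up to a polynomial factor, the lower bound that Rothvo\ss{} obtained by counting. It thus determines the exponential growth rate of the largest extension complexity of a matroid polytope. With a second formulation we prove that almost all 0/1-polytopes in~$\R^n$ have extension complexity $2^{n/2}$ up to a polynomial factor, and that every 0/1-polytope in~$\R^n$ has extension complexity $\bigo(2^{n-\sqrt n})$. In all three cases, the best earlier upper bound known to us is $\bigo(2^n/n)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many polytopes of combinatorial optimization have exponentially many facets and are nevertheless projections of polytopes with few facets. Among matroid polytopes, this is the case for graphic matroids~\cite{Mar91} and, more generally, for regular ones~\cite{AF22}. It is not the case for all matroids. This paper is about how bad the worst ones are.

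An \emph{extended formulation} of a polytope~$P$ is a system of linear equations and inequalities whose solution set is mapped onto~$P$ by a linear map. Its \emph{size} is the number of inequalities. The \emph{extension complexity} $\xc(P)$ is the least size of an extended formulation of~$P$. Rothvo\ss~\cite{Rot13} proved that there are 0/1-polytopes in~$\R^n$ with extension complexity at least $2^{n/2}/n^{\bigo(1)}$. His argument applies to almost all 0/1-polytopes, and he showed that it also applies to some matroid polytopes. It was later carried over to semidefinite formulations~\cite{BDP15} and to more general families of polytopes~\cite{AKW18}.

The exponent $n/2$ comes from counting. It takes $2^n$ bits to specify a subset of $\cube{n}$, and a system of size~$R$ has roughly $R^2$ coefficients. The known upper bounds are about the square of this lower bound. Using one variable per vertex gives size at most~$2^n$, and the best general bound we are aware of is $\bigo(2^n/n)$, see~\cite{FKPT13}. We know of no better bound for the class of all matroids, or for random 0/1-polytopes. So the question has remained whether the square root is the truth or an artifact of the proof.

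A similar square root occurs in the lower bound of Fiorini, Rothvo\ss, and Tiwary~\cite{FRT12} for generic polygons. Shitov~\cite{Shi14} gave formulations of size $\bigo(N^{2/3})$ for $N$-gons. Kwan, Sauermann, and Zhao~\cite{KSZ22} reached the square root for polygons inscribed in a circle and for random polytopes of fixed dimension. Black, Hertrich, Kober, and Loho~\cite{BHKL26} reached it for all polygons in a model that allows differences of two linear programs. These results need the dimension to be fixed, whereas the polytopes considered here have dimension of the order of the logarithm of their number of vertices or facets.

We show that the square root is the truth, both for matroids and for typical 0/1-polytopes. The base polytope of every submodular function on $n$ elements has an extended formulation of size at most $(n+3)2^{\lceil n/2\rceil}$. Consequently, the largest extension complexity of a matroid polytope is $2^{n/2}$ up to a factor polynomial in~$n$. The same value, again up to a polynomial factor, is the extension complexity of almost all 0/1-polytopes. For the worst case among \emph{all} 0/1-polytopes we do not determine the exponent, but we lower the upper bound to $6\cdot 2^{n-\sqrt n}$.

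Our starting point is the method by which Faenza and Kaibel~\cite{FK09} obtained compact formulations of orbitopes. They record part of the information on a vertex as a path in an acyclic digraph, and they take a flow in this digraph as additional variables. The remaining information is controlled by a few inequalities that are tied to the flow as a whole, with no separate copy for each path. The size is then the \emph{sum} of the number of arcs and the number of these inequalities. We let the digraph take care of one half of the coordinates and the inequalities of the other half. The data describing the polytope end up in the coefficients linking the two parts. Such a split into halves is familiar from the algorithm of Horowitz and Sahni~\cite{HS74}.

Sect.~\ref{sec:setup} introduces the notation and the two digraphs. The formulation for submodular functions is given in Sect.~\ref{subsec:sub} (Thm.~\ref{thm:sub} and Cor.~\ref{cor:matroid}). Sect.~\ref{subsec:zeroone} contains the formulation for arbitrary 0/1-polytopes (Thm.~\ref{thm:all}). In Sect.~\ref{subsec:reduce} we reduce its size for sets that miss no large halfspace of the cube (Thm.~\ref{thm:caps}). The comparison with the lower bounds in Sect.~\ref{sec:lower} then yields the two tight results (Thm.~\ref{thm:tight} and~\ref{thm:random}). Sect.~\ref{sec:remarks} discusses what remains open.

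\section{The Setup}\label{sec:setup}

We write $[n]=\{1,\dots,n\}$, $S+e=S\cup\{e\}$, and $x(S)=\sum_{e\in S}x_e$. The flows of value one from the source to the sink of an acyclic digraph form a polytope. It is described by equations and by one nonnegativity constraint per arc, and its vertices are the incidence vectors of the source-sink paths.

Let $f:2^{[n]}\to\R$ be a function with $f(\varnothing)=0$. For $e\notin W$ put $f(e\mid W)=f(W+e)-f(W)$. The function is \emph{submodular} if
\begin{equation}\label{eq:submod}
    f(e\mid W')\le f(e\mid W)\quad\text{for all }W\subseteq W'\subseteq[n]\text{ and }e\in[n]\setminus W'\,.
\end{equation}
Its \emph{base polytope} is
\[
    \base(f)=\setdef{x\in\R^n}{x([n])=f([n]),\ x(S)\le f(S)\text{ for all }S\subseteq[n]}\,.
\]
If $f$ is also nondecreasing, its \emph{polymatroid} is
\[
    \poly(f)=\setdef{x\in\R^n_{\ge0}}{x(S)\le f(S)\text{ for all }S\subseteq[n]}\,.
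\]
For the rank function~$f$ of a matroid, $\base(f)$ and $\poly(f)$ are the convex hulls of the incidence vectors of the bases and of the independent sets, respectively. The \emph{greedy vector} of~$f$ for a linear order~$\prec$ on~$[n]$ has the components
\[
    g(f,\prec)_e=f\big(e\mid\setdef{e'\in[n]}{e'\prec e}\big)\,.
\]
We use the following results of Edmonds~\cite{Edm70} (see also~\cite[Chap.~40 and~44]{Sch03}).

\begin{theorem}[Edmonds]\label{thm:edmonds}
For submodular~$f$, the polytope $\base(f)$ is the convex hull of the greedy vectors of~$f$. If $f$ is also nondecreasing, then $\poly(f)$ is the set of all $x$ with $0\le x\le x'$ for some $x'\in\base(f)$.
\end{theorem}

For $i\in[n]$ and $T\subseteq[n]\setminus[i]$, we define the \emph{minor} $f_{i,T}:2^{[i]}\to\R$ by
\[
    f_{i,T}(S)=f(S\cup T)-f(T)\,.
\]
Thus $f_{n,\varnothing}=f$ and $f_{i,T}(e\mid W)=f(e\mid W\cup T)$. In particular, the minors of a submodular function are submodular.

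Our first digraph is the one underlying dynamic programming over subsets~\cite{HK62}. For $a\in[n]$, the nodes of~$\dig_a$ are the subsets of~$[a]$. For each $A\subseteq[a]$ and $e\in[a]\setminus A$ there is an arc $(A,e)$ from~$A$ to~$A+e$. The source is~$\varnothing$, the sink is~$[a]$, and there are $a2^{a-1}$ arcs. We denote the flow polytope by~$\flows_a$. The source-sink paths correspond to the linear orders on~$[a]$: the path of an order adds the elements one by one in that order.

For $T\subseteq[n]\setminus[a]$, let $\gamma^T$ be the linear map from the arc space of~$\dig_a$ to~$\R^a$ given by
\[
    \gamma^T(y)_e=\sum_{A\subseteq[a]\setminus\{e\}}f(e\mid A\cup T)\,y_{(A,e)}\qquad\text{for all }e\in[a]\,.
\]
The path of an order uses exactly one of the arcs in this sum, namely the one for which $A$ is the set of predecessors of~$e$. Together with Theorem~\ref{thm:edmonds}, this shows that a single flow serves all the $2^{n-a}$ minors on~$[a]$ at once.

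\begin{rem}\label{rem:gamma}
Let $f$ be submodular and $T\subseteq[n]\setminus[a]$. If $y$ is the incidence vector of the path of the order~$\prec$, then $\gamma^T(y)=g(f_{a,T},\prec)$. Hence $\gamma^T(y)\in\base(f_{a,T})$ holds for all $y\in\flows_a$.
\end{rem}

The second digraph is used for arbitrary 0/1-polytopes. Let $n=a+b$, and write the points of $\cube{n}$ as pairs $(u,v)\in\cube{a}\times\cube{b}$. Fix a \emph{coloring} $h:\cube{a}\to[q]$. The digraph~$\dig_h$ has a source, a sink, and one node for each color $i\in[q]$. For every $u\in\cube{a}$ it has an arc from the source to~$h(u)$. For every $i\in[q]$ and $v\in\cube{b}$ it has an arc from~$i$ to the sink. We call the flows on these arcs $\mu_u$ and~$\lambda_{i,v}$. So the flow polytope~$\flows_h$ is described by $\mu\ge0$, $\lambda\ge0$, $\mu(\cube{a})=1$, and
\begin{equation}\label{eq:conserve}
    \mu(h^{-1}(i))=\sum_{v\in\cube{b}}\lambda_{i,v}\quad\text{for all }i\in[q]\,.
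\end{equation}

Finally, a \emph{threshold set} in $\cube{a}$ is a set $\setdef{u\in\cube{a}}{\scalprod{c}{u}\le\theta}$ with $c\in\R^a$ and $\theta\in\R$. Strict inequalities define the same sets, since the cube is finite. The following bound is classical (see~\cite[Chap.~4]{Ant01}).

\begin{rem}\label{rem:threshold}
For $a\ge2$, there are at most $2^{a^2}$ threshold sets in $\cube{a}$.
\end{rem}

\section{Extended formulations}\label{sec:ext}

\subsection{The submodular case}\label{subsec:sub}

Let $f:2^{[n]}\to\R$ be submodular with $f(\varnothing)=0$, and let $a\in[n]$. Our variables are a flow $y\in\flows_a$ and one vector $x^{i,T}\in\R^i$ for each $i\in\{a,\dots,n\}$ and each $T\subseteq[n]\setminus[i]$. The polyhedron $\ext_{f,a}$ consists of all choices of these variables that satisfy
\begin{equation}\label{eq:leaf}
    x^{a,T}=\gamma^T(y)\quad\text{for all }T\subseteq[n]\setminus[a]
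\end{equation}
and, for all $i\in\{a+1,\dots,n\}$ and $T\subseteq[n]\setminus[i]$,
\begin{gather}
    x^{i,T}([i])=f_{i,T}([i])\,,\label{eq:total}\\
    x^{i-1,T+i}_e\le x^{i,T}_e\le x^{i-1,T}_e\quad\text{for all }e\in[i-1]\,.\label{eq:between}
\end{gather}

\begin{theorem}\label{thm:sub}
The projection of $\ext_{f,a}$ to the variables $x^{n,\varnothing}$ is $\base(f)$.
\end{theorem}

The inequalities~\eqref{eq:between} are justified by the next lemma. It says that a vector with the right sum is a base if it lies between a base of the contraction and a base of the deletion of one element. A related step, which adds one bidder at a time, occurs in the compact description of single-item auctions by Alaei et al.~\cite{AFHHM19}.

\begin{lemma}\label{lem:between}
Let $i\ge2$, and let $\varphi:2^{[i]}\to\R$ be submodular with $\varphi(\varnothing)=0$. For $S\subseteq[i-1]$ define
\[
    \varphi'(S)=\varphi(S)\quad\text{and}\quad\varphi''(S)=\varphi(S+i)-\varphi(\{i\})\,.
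\]
Let $x'\in\base(\varphi')$ and $x''\in\base(\varphi'')$. If $x\in\R^i$ satisfies $x([i])=\varphi([i])$ and $x''_e\le x_e\le x'_e$ for all $e\in[i-1]$, then $x\in\base(\varphi)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:between}]
Let $S\subseteq[i-1]$. The upper bounds on~$x$ give
\[
    x(S)\le x'(S)\le\varphi(S)\,.
\]
For the set $S+i$ we pass to its complement and use the lower bounds. Since $x''([i-1])=\varphi([i])-\varphi(\{i\})$, we obtain
\begin{align*}
    x(S+i)&=\varphi([i])-x([i-1]\setminus S)\\
          &\le\varphi([i])-x''([i-1])+x''(S)\\
          &\le\varphi(\{i\})+\varphi''(S)=\varphi(S+i)\,.
\end{align*}
Every subset of~$[i]$ is of one of these two forms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
We establish two claims:
\begin{enumerate}
    \item Every point of $\ext_{f,a}$ satisfies $x^{i,T}\in\base(f_{i,T})$ for all $i$ and~$T$.
    \item For every linear order~$\prec$ on~$[n]$, there is a point of $\ext_{f,a}$ with $x^{n,\varnothing}=g(f,\prec)$.
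\end{enumerate}
By claim~(1), the projection is contained in $\base(f)$. By claim~(2), it contains all greedy vectors. As it is convex, it then equals $\base(f)$ by Theorem~\ref{thm:edmonds}.

We prove claim~(1) by induction on~$i$. For $i=a$ it follows from~\eqref{eq:leaf} and Remark~\ref{rem:gamma}. For $i>a$, apply Lemma~\ref{lem:between} to $\varphi=f_{i,T}$. Here $\varphi'=f_{i-1,T}$ and $\varphi''=f_{i-1,T+i}$. The induction hypothesis allows us to take $x'=x^{i-1,T}$ and $x''=x^{i-1,T+i}$. The remaining assumptions of the lemma are~\eqref{eq:total} and~\eqref{eq:between}.

For claim~(2), let $\prec_i$ be the restriction of~$\prec$ to~$[i]$. Let $y$ be the incidence vector of the path of~$\prec_a$, and put
\[
    x^{i,T}=g(f_{i,T},\prec_i)\quad\text{for all }i\text{ and }T\,.
\]
Then~\eqref{eq:leaf} holds by Remark~\ref{rem:gamma}, and~\eqref{eq:total} holds because greedy vectors are bases. To check~\eqref{eq:between}, let $e\in[i-1]$ and $W=\setdef{e'\in[i-1]}{e'\prec e}$. We have
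\[
    x^{i-1,T+i}_e=f\big(e\mid(W\cup T)+i\big)\le f(e\mid W\cup T)=x^{i-1,T}_e
\]
by~\eqref{eq:submod}. The component $x^{i,T}_e$ equals the left-hand side if $i\prec e$, and it equals the right-hand side otherwise. In both cases~\eqref{eq:between} is satisfied.
\end{proof}

The only inequalities in the description of $\ext_{f,a}$ are $y\ge0$ and~\eqref{eq:between}. Their number is
\[
    a2^{a-1}+2\sum_{i=a+1}^n(i-1)2^{n-i}=a2^{a-1}+(a+1)2^{n-a+1}-2(n+1)\,.
\]
For $a=\lfloor n/2\rfloor+1$, both exponents on the right are at most $\lceil n/2\rceil$, and $2a+1\le n+3$. So the size is at most $(n+3)2^{\lceil n/2\rceil}-2n$. By the second part of Theorem~\ref{thm:edmonds}, adding $2n$ inequalities yields a formulation of the polymatroid.

\begin{corollary}\label{cor:matroid}
For every submodular function $f:2^{[n]}\to\R$ with $f(\varnothing)=0$, we have
\[
    \xc(\base(f))\le(n+3)\,2^{\lceil n/2\rceil}\,.
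\]
If $f$ is nondecreasing, the same bound holds for $\poly(f)$. In particular, it holds for the base polytope and the independence polytope of every matroid on $n$ elements.
\end{corollary}

The convex hull of the common independent sets of two matroids is the intersection of their independence polytopes~\cite{Edm70}. Its extension complexity is therefore at most twice this bound.

\subsection{The case of arbitrary 0/1-polytopes}\label{subsec:zeroone}

Let $X\subseteq\cube{a}\times\cube{b}$ be nonempty, with $a+b=n$, and let $h:\cube{a}\to[q]$ be a coloring. To $(u,v)\in X$ we assign the path in~$\dig_h$ whose arcs carry the variables $\mu_u$ and~$\lambda_{h(u),v}$. The linear map
\[
    \pi(\mu,\lambda)=\Big(\sum_u\mu_u\,u\,,\ \sum_{i,v}\lambda_{i,v}\,v\Big)
\]
sends the incidence vector of this path back to $(u,v)$. The digraph also has paths that belong to no point of~$X$, and we need inequalities to rule them out.

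For $U\subseteq\cube{a}$, let
\[
    \nb(U)=\setdef{v\in\cube{b}}{(u,v)\in X\text{ for some }u\in U}\,.
\]
Let $\cU$ be a family of nonempty subsets of $\cube{a}$ such that $h$ is constant on each $U\in\cU$, with value $h(U)$. We define $\rel_{h,\cU}$ as the image under~$\pi$ of the set of all $(\mu,\lambda)\in\flows_h$ with
\begin{equation}\label{eq:hall}
    \mu(U)\le\sum_{v\in\nb(U)}\lambda_{h(U),v}\quad\text{for all }U\in\cU\,.
\end{equation}
These are Hall-type inequalities, like those in the projection theorem of Balas and Pulleyblank~\cite{BP83}. The point will be that only few of them are needed.

The path of $(u,v)\in X$ satisfies~\eqref{eq:hall}. Indeed, the left-hand side is zero unless $u\in U$. If $u\in U$, then $h(U)=h(u)$ and $v\in\nb(U)$, so both sides are equal to one.

\begin{rem}\label{rem:relax}
The polytope $\rel_{h,\cU}$ contains $\conv(X)$ and has an extended formulation of size $2^a+q2^b+|\cU|$.
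\end{rem}

\begin{theorem}\label{thm:all}
Every nonempty set $X\subseteq\cube{n}$ satisfies
\[
    \xc(\conv(X))\le6\cdot2^{n-\sqrt n}\,.
\]
\end{theorem}

The proof rests on a criterion for an inequality to be valid for $\rel_{h,\cU}$, which we will use again in Sect.~\ref{subsec:reduce}. As in~\cite[Lemma~5]{FK09}, it turns inequalities for a chain of nested sets into an inequality between weighted sums.

\begin{lemma}\label{lem:valid}
Let $\scalprod{c}{u}+\scalprod{d}{v}\ge\tau$ hold for all $(u,v)\in X$, and put
\[
    \theta^\star=\tau-\min\setdef{\scalprod{d}{v}}{v\in\cube{b}}\,.
\]
Suppose that, for all $i\in[q]$ and all $\theta<\theta^\star$, the set
\[
    U_{i,\theta}=\setdef{u\in\cube{a}}{h(u)=i,\ \scalprod{c}{u}\le\theta}
\]
is empty or belongs to~$\cU$. Then the inequality is valid for $\rel_{h,\cU}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:valid}]
Let $(\mu,\lambda)\in\flows_h$ satisfy~\eqref{eq:hall}. Put $\rho(v)=\tau-\scalprod{d}{v}$, so that $\rho(v)\le\theta^\star$ for all $v\in\cube{b}$. We first show that
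\begin{equation}\label{eq:dominate}
    \mu(U_{i,\theta})\le\sum_{v\,:\,\rho(v)\le\theta}\lambda_{i,v}\quad\text{for all }i\in[q]\text{ and }\theta\in\R\,.
\end{equation}
If $\theta\ge\theta^\star$, the sum runs over all~$v$, and~\eqref{eq:dominate} follows from~\eqref{eq:conserve}. If $U_{i,\theta}$ is empty, there is nothing to show. In the remaining case we have $U_{i,\theta}\in\cU$. For each $v\in\nb(U_{i,\theta})$ there is some $u\in U_{i,\theta}$ with $(u,v)\in X$, and hence $\rho(v)\le\scalprod{c}{u}\le\theta$. So~\eqref{eq:dominate} follows from~\eqref{eq:hall} and $\lambda\ge0$.

Now choose a number~$L$ that is at least as large as all the values $\scalprod{c}{u}$ and~$\rho(v)$. Both $\mu$ and~$\lambda$ are nonnegative with total sum one. Using~\eqref{eq:dominate}, we find
\begin{align*}
    \sum_u\mu_u\scalprod{c}{u}
      &=L-\int_{-\infty}^L\ \sum_{i}\mu(U_{i,\theta})\,d\theta\\
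      &\ge L-\int_{-\infty}^L\ \sum_{i}\ \sum_{v\,:\,\rho(v)\le\theta}\lambda_{i,v}\,d\theta\\
      &=\sum_{i,v}\lambda_{i,v}\,\rho(v)=\tau-\sum_{i,v}\lambda_{i,v}\scalprod{d}{v}\,.
\end{align*}
This is the given inequality at the point $\pi(\mu,\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
For $n\le6$ we have $2^{\sqrt n}\le6$, and the bound $\xc(\conv(X))\le|X|\le2^n$ suffices. For $n\ge7$, let $a=\lfloor\sqrt n-\frac12\rfloor\ge2$ and $b=n-a$. We use a single color, and we let $\cU$ consist of all nonempty threshold sets in $\cube{a}$. Then Lemma~\ref{lem:valid} applies to every inequality that is valid for~$X$. With Remark~\ref{rem:relax}, this gives $\rel_{h,\cU}=\conv(X)$.

By Remarks~\ref{rem:threshold} and~\ref{rem:relax}, the size of the formulation is at most $2^a+2^{n-a}+2^{a^2}$. We have $a\le a^2\le n-\sqrt n+\frac14$ and $n-a<n-\sqrt n+\frac32$. The theorem follows from $2\cdot2^{1/4}+2^{3/2}<6$.
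\end{proof}

\subsection{Reducing the number of inequalities}\label{subsec:reduce}

In the last proof, $a$ had to be small because there are so many threshold sets. However, Lemma~\ref{lem:valid} only involves those $u$ with $\scalprod{c}{u}<\theta^\star$. If there are few of them, a suitable coloring separates them from each other, and it suffices to put the singletons into~$\cU$.

Families of such colorings were used for extended formulations by Kaibel, Pashkovich, and Theis~\cite{KPT12}. Sharing variables among parts of a polytope that no inequality approaches simultaneously is also the principle behind~\cite{KSZ22,Shi14}.

\begin{theorem}\label{thm:caps}
Let $n\ge2$ and $s\ge1$ be integers, and let $X\subseteq\cube{n}$ be nonempty. If every threshold set in $\cube{n}$ that is disjoint from~$X$ has at most $s$ elements, then
\[
    \xc(\conv(X))\le5n^2s\,2^{n/2}\,.
\]
\end{theorem}

\begin{proof}
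We may assume $s\le2^{n/2}$, as otherwise the bound exceeds~$|X|$. Put
\[
    b=\lfloor n/2-\log_2s\rfloor\,,\qquad a=n-b\,,\qquad q=s^2\,.
\]
Then $2^b\le2^{n/2}/s$ and $2^a<2s\,2^{n/2}$.

We claim that there are colorings $h_1,\dots,h_{n^2}:\cube{a}\to[q]$ such that, on every threshold set in $\cube{a}$ with at most $s$ elements, at least one of them is injective. Choose the colorings independently and uniformly at random. A single one fails to be injective on a given such set with probability at most $\binom s2/q<\frac12$. So all of them fail on this set with probability less than $2^{-n^2}$. If $U$ is a threshold set in $\cube{a}$, then $U\times\cube{b}$ is one in $\cube{n}$. By Remark~\ref{rem:threshold} there are thus at most $2^{n^2}$ sets to consider, and the claim follows from the union bound.

Let $\cU$ be the family of all one-element subsets of $\cube{a}$. We show that
\begin{equation}\label{eq:intersection}
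    \conv(X)=\bigcap_{j=1}^{n^2}\rel_{h_j,\cU}\,.
\end{equation}
By Remark~\ref{rem:relax}, the left-hand side is contained in the right-hand side. For the converse, let $\scalprod{c}{u}+\scalprod{d}{v}\ge\tau$ be valid for~$X$. Let $v^\star$ minimize $\scalprod{d}{v}$ over $\cube{b}$, so that $\theta^\star=\tau-\scalprod{d}{v^\star}$, and consider the threshold set
\[
    U^\star=\setdef{u\in\cube{a}}{\scalprod{c}{u}<\theta^\star}\,.
\]
For each $u\in U^\star$, the point $(u,v^\star)$ violates the inequality. The points of $\cube{n}$ violating it form a threshold set disjoint from~$X$. Therefore $|U^\star|\le s$, and some $h_j$ is injective on~$U^\star$.

For this coloring and $\theta<\theta^\star$, each set $U_{i,\theta}$ is a subset of~$U^\star$ on which $h_j$ is constant. So it is empty or belongs to~$\cU$. By Lemma~\ref{lem:valid}, the inequality is valid for $\rel_{h_j,\cU}$. This proves~\eqref{eq:intersection}.

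By Remark~\ref{rem:relax}, each of the $n^2$ polytopes in~\eqref{eq:intersection} has an extended formulation of size $2^{a+1}+s^22^b<5s\,2^{n/2}$. We take these formulations on disjoint sets of variables and require, by equations, that their images coincide. This is a formulation of the intersection, and its size is the sum of their sizes.
\end{proof}

\section{The lower bounds}\label{sec:lower}

We now compare our formulations with the results of Rothvo\ss~\cite{Rot13}, which we need only in the following crude form. Part~(1) is the count carried out in the proof of his main theorem, and part~(2) is his application of it to matroids.

\begin{theorem}[Rothvo\ss]\label{thm:rothvoss}
There is a constant $C\ge1$ such that the following statements hold for all $n\ge2$.
\begin{enumerate}
    \item For every $R\ge1$, at most $2^{n^CR^2}$ nonempty sets $X\subseteq\cube{n}$ satisfy $\xc(\conv(X))\le R$.
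    \item There is a matroid on $n$ elements whose independence polytope has extension complexity at least $2^{n/2}/n^C$.
\end{enumerate}
\end{theorem}

For real-valued submodular functions, the argument of~\cite{FRT12} gives a slightly better lower bound. We include it in the next theorem.

\begin{theorem}\label{thm:tight}
Let $n\ge2$.
\begin{enumerate}
    \item The largest extension complexity of the independence polytope of a matroid on $n$ elements lies between $2^{n/2}/n^C$ and $(n+3)2^{\lceil n/2\rceil}$.
    \item The largest extension complexity of the base polytope of a submodular function on $n$ elements lies between $2^{n/2}-n-1$ and $(n+3)2^{\lceil n/2\rceil}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bounds are Corollary~\ref{cor:matroid}, and the lower bound in~(1) is part~(2) of Theorem~\ref{thm:rothvoss}.

For the lower bound in~(2), note that $S\mapsto-|S|^2$ satisfies~\eqref{eq:submod} strictly whenever $W\ne W'$. A small perturbation therefore yields a submodular function~$f$ with $f(\varnothing)=0$ whose other $2^n-1$ values are algebraically independent over~$\Q$.

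Consider an extended formulation of $\base(f)$ of size~$R$. Let $x\in\R^n$ be the image of a solution, and let $z\in\R^R$ be the vector of its slacks in the inequalities. If we ignore the condition $z\ge0$, the possible pairs $(x,z)$ form an affine subspace of $\R^{n+R}$. This subspace is defined by at most $n+R$ equations, and $\base(f)$ is the projection of its intersection with $\{z\ge0\}$. Including their right-hand sides, the equations have at most $(n+R)(n+R+1)$ coefficients.

By Theorem~\ref{thm:edmonds}, applied to an order that starts with~$S$, each value $f(S)$ is the maximum of $x(S)$ over $\base(f)$. As the optimal value of a linear program, it lies in the field generated by those coefficients. Comparing transcendence degrees gives $2^n-1\le(n+R)(n+R+1)$, and hence $2^n\le(n+R+1)^2$.
\end{proof}

It remains to see that Theorem~\ref{thm:caps} applies to a typical set of 0/1-points.

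\begin{theorem}\label{thm:random}
Let $X$ be a uniformly random subset of $\cube{n}$. With probability tending to one as $n\to\infty$, we have
\[
    2^{n/2}/n^C\le\xc(\conv(X))\le10n^4\,2^{n/2}\,.
\]
\end{theorem}

\begin{proof}
A fixed set with more than $2n^2$ elements is disjoint from~$X$ with probability less than $2^{-2n^2}$. By Remark~\ref{rem:threshold}, the probability that $X$ is disjoint from some threshold set of that size is less than $2^{-n^2}$. Moreover, $X$ is empty only with probability $2^{-2^n}$. Outside these two events, Theorem~\ref{thm:caps} applies with $s=2n^2$ and gives the upper bound.

For the lower bound, apply part~(1) of Theorem~\ref{thm:rothvoss} with $R=2^{n/2}/n^C$, which is at least one for large~$n$. At most $2^{2^n/n^C}$ nonempty sets~$X$ satisfy $\xc(\conv(X))\le R$. This is a vanishing fraction of all $2^{2^n}$ sets.
\end{proof}

\section{Remarks}\label{sec:remarks}

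The formulation of Sect.~\ref{subsec:sub} shows where the $2^n$ values of a submodular function can be stored. They appear in the equations~\eqref{eq:leaf}, whose rows are indexed by subsets of one half of the ground set and whose columns are indexed by subsets of the other half, each together with a single element. The inequalities do not depend on~$f$ at all. The system has few inequalities, but it is dense, so it does not lead to faster algorithms.

The two halves can share one flow because the greedy vectors of all minors are determined by the same linear order. For an arbitrary set $X\subseteq\cube{n}$ there is no such common structure. We have not been able to decide whether every 0/1-polytope has extension complexity $2^{n/2}n^{\bigo(1)}$, or even $\bigo((2-\varepsilon)^n)$ for some $\varepsilon>0$. By Theorem~\ref{thm:caps}, a counterexample to the first bound would have to miss threshold sets of superpolynomial size, and by Theorem~\ref{thm:random} it could not be a typical set.

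It would also be interesting to close the polynomial gaps in Theorems~\ref{thm:tight} and~\ref{thm:random}. For semidefinite formulations, counting gives a lower bound of only about $2^{n/4}$~\cite{BDP15}, and we do not know whether that exponent is attained.

\end{document}
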